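# First order inverse freezing with a jump of the overlap in a hierarchical Blume–Capel spin glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Blume–Capel spin glass on $\mathbb Z^3$ with hierarchical Gaussian couplings whose variances are bounded by a summable power of the distance. We prove that it has a first order transition line with latent heat, and that this transition is an Inverse Freezing: on heating, the mean squared overlap jumps from zero to a positive value. No biquadratic term and no extra degeneracy are used. We also prove the two-phase decomposition of the order parameter distributions, and we find the exponent at which disorder rounds the density jump.

## 1. Introduction

A system undergoes *Inverse Freezing* (IF) when a Paramagnet (PM) turns into a Spin Glass (SG) on heating. In the mean field Blume–Capel model with random couplings [3], the replica solution predicts IF across a First Order Phase Transition (FOPT) [4]. The effect is enhanced if the active states are given an extra degeneracy [5].

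Paoluzzi, Leuzzi and Crisanti [1,2] found the same scenario in simulations of the nearest-neighbor $\pm J$ model on the cubic lattice. At the FOPT their density distribution has two peaks, and their overlap distribution is the sum of a PM part and an SG part. The first order data of [1] reach linear size 15.

Rigorous results cover separate parts of this picture.

- The mean field free energy is known [6].
- Disorder rounds first order transitions in low dimension [7]. In dimension three, coexistence survives weak disorder under a local symmetry assumption [8].
- SG order has recently been proved for *Ising* spins with power-law or hierarchical couplings [9,10]. Reference [9] also reports independent work by Okuyama and Ohzeki.

The argument of [9] uses Pei's concavity theorem. Its proof relies on a gauge symmetry relating any two configurations, and vacancies destroy that symmetry. We know of no published proof of first order IF, with SG long-range order, outside mean field.

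Here we give such a proof for a Dyson-type model [11]. The spins and the form of the Hamiltonian are those of [1], but the couplings are different. The nearest-neighbor model itself is not covered.

Our main tool, Lemma 1, combines Guerra's bound, the cavity scheme and the Ghirlanda–Guerra argument [12,13]. The idea of concentrating overlaps at a fixed depth of an auxiliary cascade appears in [14]. Summing pressure comparisons over scales is the strategy of [9]. We replace concavity by a recursion for the response to a random field, which needs no gauge transitivity.

## 2. Model and Observables

Fix $a>0$ and an integer $L\ge2$, and put $n=L^3$. For $k\geq0$, the *blocks of level $k$* are the cubes of the grid of side $L^{2^k}$. Blocks of level $0$ are called *cells*, and sites have level $-1$. Set
$$V_k=n^{2^k},\qquad V_{-1}=1,\qquad M_k=V_k/V_{k-1},\qquad w_k=V_{k-1}^{-a}.$$
Thus $w_0=1$, $w_{k+1}=w_kM_k^{-a}$, and $M_k=V_{k-1}$ for $k\ge1$.

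For spins $s_x\in\{-1,0,1\}$, the Hamiltonian of a level-$k$ block is
$$\mathcal H=-\sum_{j=0}^k\sqrt{w_j}\sum_{B\text{ of level }j}X_B(s)+D\sum_xs_x^2,\qquad X_B(s)=\frac1{\sqrt{2|B|}}\sum_{x,y\in B}g^B_{xy}s_xs_y,$$
with independent standard Gaussians $g^B_{xy}$. The total coupling $J_{xy}$ has variance at most $C|x-y|^{-3-3a/2}$ for $|x-y|\ge2L$. For large $L$,
$$\sum_{y\ne x}\operatorname{Var}J_{xy}\le\sum_j w_j\le2 .$$
We keep the diagonal terms, which act as a weak random crystal field.

The density and the overlap of two replicas are
$$\rho_B=\frac1{|B|}\sum_{x\in B}s_x^2,\qquad q_B=\frac1{|B|}\sum_{x\in B}s_xs'_x .$$
Then $\mathbb EX_B(s)X_B(s')=|B|q_B^2/2$. We omit $B$ when it is the whole system. The distributions $P(\rho)$ and $P(q)$ are the laws under $\mathbb E\langle\cdot\rangle$.

Write $\beta=1/T$, $v_k=\beta^2w_k$ and $f_k=V_k^{-1}\mathbb E\log Z$. By (G1) below, $0\le f_k-f_{k-1}\le v_k/4$. Hence $\varphi(T,D)=T\lim_k f_k$ exists. It is jointly convex and extends continuously to $T=0$. We write its subgradients as $(S,-\rho)$, where $S$ is the entropy.

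**Theorem.** There are absolute constants $T_0,r>0$ with the following property. Let $0<a<1/2$ and $0<T_1<T_0$, and let $L$ be large enough. Then there are functions $D_c(T)$ and $\delta(T)\le e^{-1/(4T)}<r/4$ such that, for $T\in[T_1,T_0]$ and $k\to\infty$:

1. **FOPT.** If $D<D_c(T)$, then $\rho\ge r$ with probability tending to one. If $D\ge D_c(T)$, then $\rho\le\delta$ with probability tending to one.
2. **Inverse transition.** The function $D_c$ is Lipschitz and strictly increasing. On heating across the line at fixed $D$, the entropy jumps upwards and the system enters the dense phase.
3. **PM phases.** $\mathbb E\langle q^2\rangle\to0$ for $D\ge D_c(T)$. The same holds for all $D$ when $T\ge3$.
4. **SG phase.** If $a<1/30$, then $\mathbb E\langle\rho^2-q^2\rangle\le6T^{2/3}$ for all $D$ and $k$. Hence $\liminf\mathbb E\langle q^2\rangle\ge r^2/2$ for $D<D_c(T)$.
5. **Coexistence.** There are $D_k\to D_c(T)$ at which $P(\rho)$ gives limiting weight $1/2$ to each of $[0,\delta]$ and $[r,1]$. With probability tending to one, each sample is in a single phase. Moreover $P(q)=\frac12P_{PM}+\frac12P_{SG}+o(1)$, where $P_{PM}$ converges to the point mass at $0$. If $a<1/30$, the second moment of $P_{SG}$ has lower limit at least $r^2/2$.

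If instead $a>1/2$, then $\varphi$ is differentiable in $D$ for all $T>0$ and $L\geq2$, so the density has no jump.

We use two standard Gaussian facts. Both hold when the configurations are restricted to any fixed set.

**(G1)** If an independent Gaussian field $\sqrt t\,Y$ is added to the exponent, then
$$\partial_t\mathbb E\log Z=\tfrac14\mathbb E\langle \operatorname{Var}(Y(s)-Y(s'))\rangle .$$
For $Y=X_B$ this equals $\frac{|B|}4\mathbb E\langle\rho_B^2-q_B^2\rangle$. If the field is *compensated* by subtracting half its variance, the derivative is $-\frac12\mathbb E\langle\operatorname{Cov}(Y(s),Y(s'))\rangle$.

**(G2)** In volume $V$, $\ \mathbb P(|\log Z-\mathbb E\log Z|>u)\le2e^{-u^2/(2\beta^2V)}$.

We choose $T_0$ small first and $L$ large afterwards. Unless stated otherwise, constants $C$ may depend on $a$ and $T_1$, and $o(1)$ refers to $L\to\infty$, uniformly in $k$ and $D$. Fix $0<b<\min(a,\frac1{30},\frac12-a)$, with $a+2b<\frac1{30}$ if $a<\frac1{30}$. Put $\tau_k=M_k^{-b}$, so that $\sum_k\tau_k=o(1)$.

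## 3. Phase Transitions and Order Parameters

### 3.1 Coupling many blocks

A *path* is a nondecreasing step function $h:[0,1)\to[0,\infty)$, equal to $h_l$ on $[\zeta_l,\zeta_{l+1})$ for $0\le l<K$. Take the Ruelle cascade $(\pi_\alpha)$ in which two sampled leaves meet at depth $l$ with probability $\zeta_{l+1}-\zeta_l$. Let $Y_x(\alpha)$ be independent Gaussian fields with covariance $h_{\alpha\wedge\alpha'}$.

To *enrich* a system by $(\mu,h)$, we also sum over $\alpha$ with weights $\pi_\alpha$, and add $\mu|s|^2+Y(\alpha)\cdot s-\frac12h_{K-1}|s|^2$ to the exponent. We recall the following facts [13].

**(C1)** The enriched $\mathbb E\log Z$ does not depend on the partition representing $h$, and it is additive over independent systems. Per site, it is $\frac12$-Lipschitz in $h\in L^1$.

**(C2)** Under $\mathbb E\langle\cdot\rangle$, the depths $\ell_{ij}=\alpha^i\wedge\alpha^j$ have their cascade law. Given these depths, each replica is generated by the same Markov chain of Gaussian marks, followed by a spin configuration. Branches are conditionally independent after they separate. For $\zeta_l=l/K$,
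$$\mathbb P(\ell_{12}=l)=\frac1K,\qquad \mathbb P(\ell_{12}=l+1,\ \ell_{13}=l)=\frac1{2K^2},$$
$$\mathbb P(\ell_{12}=\ell_{13}=l<\ell_{23})=\frac{1-\zeta_{l+1}}{2K},\qquad \mathbb P(\ell_{12}=\ell_{13}=\ell_{23}=l)=\frac{\zeta_{l+1}+1/K}{2K}.$$

**(C3)** For this grid, the systems on $N$ sites considered below satisfy $\operatorname{Var}\log Z\le C(N+K^2)$.

Fix $k\ge0$ and write $V=V_{k-1}$, $M=M_k$ and $\varepsilon=M^{-1/30}$. Note that $V^{-1/2}\le v_k$. A *unit* is a block of level $k-1$, possibly restricted to a fixed nonempty set of configurations. Let $\psi(\mu,h)$ be its enriched pressure per site. Let $\Phi_j$ be the enriched pressure per site of $j$ independent units coupled by $\sqrt v\,X$ on their union. Define
$$\mathcal P(\rho,\nu,p)=\psi(\mu+\nu,h+vp)-\nu\rho+\frac v4\Big(\rho^2+\int_0^1p^2\Big).$$

**Lemma 1.** Let $0\le v\le v_k$, $h\le v_k$ and $\mu\in\mathbb R$.

(a) For $1\le j\le M$ there is $\rho\in[0,1]$ such that
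$$\Phi_j\le\mathcal P(\rho,\nu,p)+Cv_k\varepsilon\sqrt{M/j}$$
for all $|\nu|\le v_k$ and all real step functions $p$ for which $h+vp$ is a path.

(b) For every $\rho\in[0,1]$ there is a path $p\le1$ with $\mathcal P(\rho,v\rho/2,p)\le\Phi_M+Cv_k\varepsilon$.

*Proof.* Put $K=\lceil\varepsilon^{-2}\rceil$ and $N=jV$. By (C1), replacing $h$ by a path on the grid $l/K$ costs at most $v_k/K$.

(a) Split the density into windows of width $\varepsilon$. By (C3), $\Phi_j$ exceeds the largest window pressure by at most
$$C\varepsilon^{-1/2}(N^{-1/2}+K/N)\le Cv_k\varepsilon\sqrt{M/j}.$$
Let $\rho$ lie in the best window, and return to the original $h$. Write $\sqrt vX$ as its compensated version plus $vN\rho(s)^2/4$. On the window,
$$v\rho(s)^2/4\le v\rho^2/4+\nu(\rho(s)-\rho)+Cv_k\varepsilon .$$
Now drop the restriction. Interpolate from the uncoupled units with path $h+vp$ to the compensated coupled system with path $h$. By (G1), the derivative per site is $\frac v4\mathbb E\langle p^2-(q-p)^2\rangle\le\frac v4\int p^2$. This proves (a).

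(b) We have $\rho(s)^2\ge2\rho\rho(s)-\rho^2$. After shifting $\mu$ by $v\rho/2$, it therefore suffices to show that the *compensated* pressure of $M$ units is at least
$$\inf_{0\le p\le1\text{ path}}\Big[\psi(\mu,h+vp)+\frac v4\int p^2\Big]-Cv_k\varepsilon .\tag{1}$$

*Adding one unit.* Add $\sum_{l<K}\xi_lH_l$ to the exponent. Here $H_l=\sum_xz_{x,\alpha|l}\,s_x$, with new standard Gaussians attached to the nodes of depth $l$. The $\xi_l$ are independent and uniform on $[\xi,2\xi]$, where $\xi^2=\varepsilon v_k/K$. This changes all pressures per site by at most $2\varepsilon v_k$.

Let $F_j$ be the resulting $\mathbb E\log Z$ for $j$ units, at fixed amplitudes, and let $R$ be the overlap on these units. Let $m_l$ be the conditional mean of $s$ given the disorder and the marks along its branch up to depth $l$. By (C2),
$$p_l:=\mathbb E\langle R\mid\ell_{12}=l\rangle=\mathbb E|m_l|^2/N .$$
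Since $m_l$ is a martingale, this defines a path $p\le1$.

Interpolate between two systems. At $t=0$ take the $j$ units together with an independent unit having path $h+vp$. At $t=1$ take the system of $j+1$ units. Let $R'$ be the overlap on the new unit, and write $p=p_{\ell_{12}}$. The difference of the covariances is
$$\frac{vV}2\Big[\frac{(jR+R')^2}{j+1}-jR^2-2pR'\Big]=\frac{vV}2\Big[-p^2+(R-p)(2R'-R-p)+\frac{(R-R')^2}{j+1}\Big].\tag{2}$$
By (G1) and (C1),
$$\frac{F_{j+1}-F_j}V\ge\psi(\mu,h+vp)+\frac v4\int p^2-Cv_k\Big(\varepsilon+\frac1j+\int_0^1\mathbb E\langle|R-p|\rangle_t\,dt\Big).\tag{3}$$
We will show that, on average over the amplitudes,
$$\mathbb E\langle|R-p|\rangle_t\le C(\varepsilon+\varepsilon^{-11/4}j^{-1/8}).\tag{4}$$
Summing (3) over $j<M$ then gives (1), because $\varepsilon^{-11/4}M^{-1/8}=\varepsilon$. The first increment $F_1$ is handled by $p=0$, with error $Cv_kV$.

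In proving (4) we may assume that $\varepsilon^{-11/4}j^{-1/8}$ is smaller than a fixed small constant. In particular $j\ge K^2$.

*Concentration of the energies.* Let $H_l$ now refer to the first $j$ units, and put $E_l=\partial_{\xi_l}F_j$. For $y>0$, Jensen's inequality gives
$$y\langle|H_l-E_l|\rangle_t\le\log2+\max_\pm\big[\log Z_t(\xi_l\pm y)-\log Z_t(\xi_l)\mp yE_l\big].$$
In this formula $p$ and the amplitudes on the new unit are held fixed. By (2), $\mathbb E\log Z_t$ equals $F_j$ plus a constant, up to an error $Cv_kV$.

By (C3) and convexity, the expectation of the right side is at most
$$F_j(\xi_l+y)+F_j(\xi_l-y)-2F_j(\xi_l)+C\Xi,\qquad \Xi=v_kV+\sqrt N+K.$$
We have $|\partial_{\xi_l}F_j|\le2|\xi_l|N$. So, for $y\le\xi$, the average of this second difference over $\xi_l$ is at most $Cy^2N$.

Choose $y=\sqrt{\Xi/N}$. Since $\Xi/N\le Cv_kj^{-1/2}$, we have $y\le\xi$. We conclude that
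$$\mathbb E\langle|H_l-E_l|\rangle_t/(\xi_lN)$$
has average at most $C\varepsilon^{-3/2}j^{-1/4}$.

For $l\le K-2$, set $W_l=(H_l/\xi_l-H_{l+1}/\xi_{l+1})/N$, evaluated at the first replica. In Gaussian integration by parts the self-overlap terms cancel. For every bounded function $A$ of two replicas,
$$\mathbb E\langle AW_l\rangle_t=\mathbb E\big\langle A\,(R_{12}1_{\ell_{12}=l}-2R_{13}1_{\ell_{13}=l})\big\rangle_t .\tag{5}$$
In particular $\mathbb E\langle W_l\rangle_t=-p^t_l/K$, where $p_l^t$ is the analogue of $p_l$ at time $t$. Hence there are numbers $\Gamma_l$, with average at most $C\varepsilon^{-3/2}j^{-1/4}$, such that
$$\mathbb E\langle|W_l+p_l^t/K|\rangle_t\le\Gamma_l,\qquad |p_l^t-p_l|\le K\Gamma_l .\tag{6}$$

*The overlap at a given depth.* Work at time $t$, and put $u_l=s\cdot m_l/N$. This has mean $p^t_l$. Taking $A=R_{12}1_{\ell_{12}=l+1}$ in (5), and using (C2) and (6), we get
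$$|\operatorname{Cov}(u_l,u_{l+1})|\le K^2\Gamma_l .$$
Also $\mathbb E(u_{l+1}-u_l)^2\le\mathbb E|m_{l+1}-m_l|^2/N=p^t_{l+1}-p^t_l$. Therefore
$$\operatorname{Var}u_l\le2K^2\Gamma_l+p_{l+1}^t-p_l^t .$$

Next take $A=R_{12}1_{\ell_{12}=l}$. If all three depths equal $l$, the conditional mean of $R_{12}R_{13}$ is $\mathbb Eu_l^2$. If $\ell_{12}=\ell_{13}=l<\ell_{23}$, it is at most $\mathbb E\langle R^2\mid\ell_{12}=l\rangle_t$, by Cauchy–Schwarz. Inserting the probabilities from (C2) gives
$$\zeta_{l+1}\operatorname{Var}(R\mid\ell_{12}=l)\le(\zeta_{l+1}+1/K)\operatorname{Var}u_l+K\Gamma_l .$$
Thus $\operatorname{Var}(R\mid\ell_{12}=l)\le5K^2\Gamma_l+2(p^t_{l+1}-p_l^t)$.

Average over $l$, bounding the last depth trivially. The increments of $p^t$ telescope. Together with (6), this shows that the average of $\mathbb E\langle(R-p)^2\rangle_t$ is at most
$$C(K^{-1}+K^2\varepsilon^{-3/2}j^{-1/4}).$$
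This implies (4). ∎

### 3.2 Spin-glass order

We prove part 4, so let $a<1/30$. Let $\Psi_k$ be the enriched pressure of an unrestricted block of level $k$. Define
$$\omega_k(x)=\sup_{\mu\in\mathbb R,\ h\le2v_{k+1}}\big[\Psi_k(\mu+x/2,h+x)-\Psi_k(\mu,h)\big].$$
The shift of $\mu$ cancels the compensation. So $\omega_k(x)$ bounds the gain from a quenched Gaussian site field of variance $x$. In particular $\omega_k(0)=0$ and $\omega_{-1}(x)\le\sqrt x$.

We claim that, for $0<x\le v_{k+1}$ and $x\le z\le v_k$,
$$\frac{\omega_k(x)}x\le\frac{\omega_{k-1}(z)}z+\frac z{4v_k}+\frac{Cv_kM_k^{-1/30}}x .\tag{7}$$

To see this, put $v=v_k$. Apply Lemma 1(a) at $(\mu+x/2,h+x)$ to obtain $\rho$. Then apply Lemma 1(b) at $(\mu,h)$, with this $\rho$, to obtain $p$. Note that $h+vp\le2v_k$.

For $u\in\{0,z\}$, use in (a) the trial values $\nu=(v\rho+u-x)/2$ and $p+(u-x)/v$. Expanding the square gives
$$\Psi_k(\mu+\tfrac x2,h+x)-\Psi_k(\mu,h)\le\omega_{k-1}(u)-\frac{u-x}2\Big(\rho-\int p\Big)+\frac{(u-x)^2}{4v}+Cv\varepsilon .$$
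Average these two inequalities with weights $1-x/z$ and $x/z$. The unknown term $\rho-\int p$ cancels, and (7) follows.

Choose $z_0=T^{2/3}v_0$ and $z_k=\tau_kv_k$ for $k\ge1$. Apply (7) with $x=z_{k+1}$ and $z=z_k$. Since $M_{k+1}\le M_k^2$, its last term is at most $CM_k^{a+2b-1/30}$, and these terms sum to $o(1)$. Also $\omega_{-1}(z_0)/z_0\le T^{2/3}$. Therefore
$$\omega_k(z_{k+1})/z_{k+1}\le\tfrac54T^{2/3}+o(1)\qquad\text{for all }k.$$

Let $\rho'$ be the density of the second replica. Since $|q|\le\min(\rho,\rho')$,
$$\tfrac12(\rho^2+\rho'^2-2q^2)\le\rho+\rho'-2q .$$
By (G1), raising the top weight $v_k$ by $x$ thus gains no more than adding a site field of variance $x$. The pressure is convex in $\sqrt{v_k}$, so
$$\big(\sqrt{v_k+x}-\sqrt{v_k}\big)\frac{\sqrt{v_k}}2\,\mathbb E\langle\rho^2-q^2\rangle\le\omega_k(x).$$
Take $x=z_{k+1}=o(v_k)$. This gives $\mathbb E\langle\rho^2-q^2\rangle\le5T^{2/3}+o(1)$.

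The rest of part 4 follows from part 1, once we require $6T_0^{2/3}\le r^2/4$.

### 3.3 First Order Phase Transition

Put $\sigma(\rho)=\rho\log(2e/\rho)$. In volume $V$ there are at most $e^{V\sigma(\rho)}$ configurations of density at most $\rho$. For a cell $B$, let $e_m=\mathbb E\max_{|s|^2=m}X_B(s)$. Choosing the signs greedily on a fixed support, and using the Gaussian maximum bound, we get
$$\tfrac12m^{3/2}n^{-1/2}-1\le e_m\le m\sqrt{\sigma(m/n)} .\tag{8}$$
Hence $D_*=\max_{m\ge1}e_m/m$ lies in $[0.49,1.31]$. It is attained at some $m_*\ge r_0n$, where $\sigma(r_0)=1/16$.

Apply (G2) at zero temperature in each cell. Together with $\mathbb E\max X_B\le2|B|$ at the higher levels, this gives
$$\varphi(0,D_*)=o(1).\tag{9}$$

An absolute constant $\eta<1/20$ will be fixed in Section 3.4. Define
$$\delta_0=e^{-\beta(D_*-3\eta)},\qquad\delta_k=\delta_{k-1}+2\tau_k,\qquad r_k=r_{k-1}-2\tau_k,$$
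$$\delta=2\delta_0,\qquad r=r_0/2,\qquad c_1=Tr^{5/2}/16 .$$
Then $\delta_k\le\delta\le c_1/100$ and $r_k\ge r$.

A level-$k$ block is of class $-$ if $\rho\le\delta_k$, of class $+$ if $\rho\ge r_k$, and of class $0$ otherwise. Let $f_k^-,f_k^+,f_k^0$ be the restricted pressures, and put $d_k=f_k^+-f_k^-$. The annealed bound gives, for $D\ge0$,
$$0\le f_k^-\le\sigma(\delta)+\beta^2\delta/2 .\tag{10}$$

**Lemma 2.** Let $D\ge D_*-\eta$. Put $\gamma_0=\delta_0/2$ and $\gamma_k=c_1v_k\tau_k/8$ for $k\geq1$.

(a) $f_k^0\le\max(f_k^+,f_k^-)-\gamma_k$.

(b) If $d_{k-1}\ge-c_1v_k/2$, then $d_k\ge c_1v_k/8$.

*Proof.* By (8), a cell at fixed density $\rho$ has pressure at most
$$\rho\big[\log(2e/\rho)+\beta\sqrt{\sigma(\rho)}-\beta D\big].$$
The bracket is at most $-1$ on $[\delta_0,r_0]$. Indeed, for $\rho\le e^{-\beta/20}$ we have $\sqrt{\sigma}\le\eta/2$ and $\log(1/\rho)\le\beta(D-2\eta)$. For larger $\rho$ we have $\sqrt\sigma\le1/4$, $\log(1/\rho)\le\beta/20$ and $D\ge0.44$. Summing over the densities costs $o(1)$, by (G2). This proves (a) for $k=0$.

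Now let $k\ge1$ and write $v=v_k$. Note that $\gamma_{k-1}\ge2v$, because $b<a$. Let $P^\pm(v')$ be the pressure of $M_k$ sub-blocks, all of class $\pm$, coupled with weight $v'\in[0,v]$. Both functions are nondecreasing. We first show that
$$\partial_{v'}P^+\ge c_1 .\tag{11}$$

Let $\rho_{\min}\geq r$ be the lowest allowed density. The greedy bound in (8) and Jensen's inequality give
$$P^+\ge-\beta D\rho_{\min}+\beta r^{3/2}/2-o(1).$$
Without the cell couplings, the pressure is at most $-\beta D\rho_{\min}+\log3+o(1)$. By convexity in the amplitude of these couplings, the average over cells $B$ of $\mathbb E\langle\rho_B^2-q_B^2\rangle$ is at least $Tr^{3/2}/2$.

Pointwise, with $\operatorname{avg}$ denoting the average over cells,
$$\rho^2+\rho'^2-2q^2\ge r\operatorname{avg}(\rho_B+\rho_B'-2|q_B|)\ge\frac r2\operatorname{avg}(\rho_B^2+\rho_B'^2-2q_B^2).$$
Together with (G1), this proves (11).

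Prescribe the classes of the sub-blocks, with fractions $\theta_+,\theta_0,\theta_-$. Remove the level-$k$ bonds that touch class $0$ or join class $+$ to class $-$. By (G1), this costs at most $\frac v2(\theta_0+\delta\theta_+\theta_-)$ per site.

The sub-blocks of class $\pm$ are now coupled among themselves with weight $\theta_\pm v$. Apply the two parts of Lemma 1 with the same $\rho$. Their contribution is at most $\theta_\pm P^\pm(\theta_\pm v)+Cv\varepsilon$.

Write $P^\pm=P^\pm(v)$ and $P=\max(P^+,P^-)$. We have $f_{k-1}^\pm\le P^\pm\le f_k^\pm$. By (11) and the induction hypothesis, the pressure of the prescribed pattern is at most
$$\theta_+P^++\theta_-P^-+\theta_0P-\tfrac12c_1v\,\theta_+\theta_--v\theta_0+Cv\varepsilon .\tag{12}$$
By (G2), summing over at most $3^{M_k}$ patterns costs $CV_{k-1}^{-1/2}$ per site. Both errors are $o(v\tau_k)$.

If the whole block is of class $0$, then $1-\theta_\pm\ge2\tau_k$. So either $\theta_0\ge\tau_k$ or $\theta_+\theta_-\ge\tau_k/2$. In both cases (12) gives (a).

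Under the hypothesis of (b), (11) and (G1) give
$$P^+-P^-\ge d_{k-1}+c_1v-\delta^2v/4\ge c_1v/4 .$$
If the whole block is of class $-$, then $\theta_+\le\delta/r\le1/4$. So (12) yields $f_k^-\le P^+-\frac3{16}c_1v+o(v)$, which proves (b). ∎

For each $D\ge D_*-\eta$, exactly one of two alternatives therefore holds:

- **Dense:** some $d_k$ is positive, and then $d_j\ge c_1v_j/8$ for all $j>k$.
- **Dilute:** $d_k<-c_1v_{k+1}/2$ for every $k$.

We have $\gamma_k^2V_k\to\infty$ and $v_{k+1}^2V_k\to\infty$. By (G2), class $+$ has probability tending to one in the dense case, and class $-$ does so in the dilute case.

Each $d_k$ is continuous and decreasing in $D$. At $D=D_*-\eta$ we have $f_0^+\ge\beta\eta r_0$, so this point is dense by (10). If $D=2$ were dense, integrating the density would give $\varphi(T,D_*)\ge r/2$. This is impossible, since (9) gives $\varphi(T,D_*)\le T\log3+o(1)$.

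The dense set is therefore an interval $[D_*-\eta,D_c)$ with $D_c\le2$. Smaller values of $D$ are covered by monotonicity of the density. This proves part 1.

### 3.4 The transition is inverse

The dense phase has more entropy because many of its spins are cheaper to remove than a spin is to create in the vacuum. In this subsection all constants are absolute.

**Lemma 3.** For a suitable $\eta$, put $\kappa=e^{-\beta(D_*-5\eta)}$ and $c_2=\eta^2r_0/2$. Then $\varphi(T,D_*)\ge c_2\kappa$.

*Proof.* Since $f_k\ge f_0$, it suffices to treat one cell. Write $m=m_*$, and let $s$ maximize $X$ subject to $|s|^2=m$. With probability $1-o(1)$, we have $X(s)=D_*m+o(n)$, and the Hessian of $X$ has norm at most $3$.

On the support of $s$, put $u_x=s_x\partial_xX(s)$. Then $\sum u_x=2X(s)$ and $|u|\le3\sqrt n$. Call $x$ *soft* if $u_x\le2D_*-6\eta$.

Suppose fewer than $\eta m$ sites are soft. Cauchy–Schwarz gives $\sum(2D_*-u_x)_+\le C\sqrt\eta\,n$. The value of $\sum u_x$ then forces
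$$\sum|u_x-2D_*|\le C\sqrt\eta\,n .$$
For a *fixed* configuration, $u$ is Gaussian with covariance $(m\,\mathrm{Id}+\mathbf 1\mathbf 1^{\mathsf T})/n\ge r_0\mathrm{Id}$. The volume of the $\ell^1$ ball bounds the probability of the last event by $(C\sqrt\eta\,r_0^{-3/2})^m$. Fix $\eta$ so that this is at most $4^{-n}$. A union bound over $3^n$ configurations shows that, with probability $1-o(1)$, at least $\eta m$ sites are soft.

Now delete each soft spin independently with probability $\kappa$. If $A$ is the deleted set, then
$$X(s-s_A)=X(s)-\sum_{x\in A}u_x+X(s_A),$$
and the mean of the last term is at least $-2\kappa^2n-o(n)$. At $D=D_*$, each soft site costs a mean energy of at most $\kappa(D_*-6\eta)$. Its entropy, multiplied by $T$, is at least $\kappa(D_*-5\eta)$.

The Gibbs variational principle gives
$$T\log Z\ge n\big(\eta^2r_0\kappa-2\kappa^2-o(1)\big).$$
Since $\log Z\ge0$ always, the lemma follows. ∎

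For $D\ge D_c$, (10) gives $\varphi\le C\beta\delta=2C\beta e^{-2\beta\eta}\kappa$. This is much smaller than $\kappa$. Since $|\partial_D\varphi|\le1$, Lemma 3 implies $D_c\ge D_*+c_2\kappa/2$.

Take a subgradient at a dense point with $D\ge D_*+c_2\kappa/4$. The subgradient inequality at $(0,D_*)$ and (9) give
$$TS\ge\varphi(T,D)-\varphi(0,D_*)+\rho(D-D_*)\ge rc_2\kappa/5 .$$
So $S\ge S_+:=\beta rc_2\kappa/5$.

On the dilute side, Hölder's inequality gives
$$\varphi(T+t,D+t\nu)\le\varphi(T,D)+t\log(1+2e^{-\nu}).$$
With $\nu=\log(1/\delta)$, every subgradient at $D>D_c$ satisfies $S\le\delta(2+\log(1/\delta))\le S_+/4$.

Let $(T,D)$ be a dense point as above, and let $(T',D')$ be a dilute point. Monotonicity of subgradients reads
$$(\rho-\rho')(D'-D)\ge(S-S')(T'-T),\qquad r/2\le\rho-\rho'\le1 .$$
Let $D\uparrow D_c(T)$ and $D'\downarrow D_c(T')$. For $T'$ slightly above $T$ we obtain
$$D_c(T')-D_c(T)\ge\tfrac12S_+(T'-T).$$
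For $T>T'$, the bound $0\le S\le\log3$ gives $D_c(T)-D_c(T')\le(2/r)(T-T')\log3$.

Thus $D_c$ is Lipschitz and strictly increasing, and the entropy jumps by at least $S_+/2$ on heating. This proves part 2.

### 3.5 The paramagnetic phases

The dilute phase contains rare dense blocks at every scale. We must show that they do not order.

Let $G_\mu$ be the Gibbs measure of a block with the additional factor $e^{\mu|s|^2}$. Let $G^-_\mu$ be its restriction to class $-$, and put $Q=s\cdot s'$.

We use a theorem of W.-K. Chen [15]: if $F$ is a convex Lipschitz function of a standard Gaussian vector, then $t\mapsto t^{-1}\log\mathbb Ee^{tF}$ is convex on $\mathbb R$. Comparing $t=-1,1,2$ for $F=\log(Z/\mathbb EZ)$ gives
$$\mathbb E[\mathbb EZ/Z]\le\mathbb EZ^2/(\mathbb EZ)^2.\tag{13}$$

**Lemma 4.** Suppose $D\ge D_*-\eta$ and $d_j<-c_1v_{j+1}/2$ for all $j<k$. Then, with probability at least $1-V_k^{-2}$,
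$$G^-_\mu\otimes G^-_{\mu'}\big(e^{v_kQ^2/(2V_k)}\big)\le V_k^{29}\qquad\text{for all }\mu,\mu'\in[0,\delta v_{k+1}].$$

*Proof.* We argue by induction on $k$. Write $V=V_k$ and $v=v_k$. Let $G^\circ_\mu$ be the product measure of the uncoupled sub-blocks. We first show that, with probability at least $1-V^{-3}$, for all $\mu,\mu'\in[0,\delta v]$ and $|t|\le2\delta v$,
$$G^\circ_\mu(\rho\le\delta_k)\ge\tfrac12,\qquad G^\circ_\mu\otimes G^\circ_{\mu'}(e^{tQ})\le e^{Vt^2/(4v)}.\tag{14}$$

For $k=0$, each site is occupied with probability at most $6e^{-\beta D}\le\delta_0/2$. The first bound is Markov's inequality. The second follows from $1+\delta_0^2(\cosh t-1)\le e^{\delta_0^2t^2}$.

For $k\ge1$, put $U=V_{k-1}=\sqrt V$. Call a sub-block *good* if it satisfies the conclusion of the lemma and
$$G_\mu(\rho>\delta_{k-1})\le e^{-c_1vU/4}\qquad\text{for all }\mu\in[0,\delta v].$$
By Lemma 2(a), the hypothesis on $d_{k-1}$, (G2) and induction, a sub-block is bad with probability at most $2U^{-2}$. There are $U$ independent sub-blocks, so with probability at least $1-V^{-3}$ at most five are bad. The first bound in (14) follows, since $5/U\le2\tau_k$.

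In a good sub-block, Jensen's inequality shows that $Q$ is sub-Gaussian under the restricted measures, with variance parameter $CU\log U/v_{k-1}$. It is also symmetric. The other classes add at most
$$2t^2U^2e^{|t|U-c_1vU/4}\le t^2$$
to the mean of $\cosh tQ$. In a bad sub-block we use $\cosh tU\le e^{t^2U^2/2}$.

The product of the moment generating functions is therefore at most
$$\exp\big[Vt^2(C\log U/v_{k-1}+3)\big].$$
Since $v\log U/v_{k-1}=o(1)$ and $v=o(1)$, this proves (14).

Fix sub-block disorder satisfying (14), and let $\mathbb E$ now average over the level-$k$ couplings only. Let $Z_\mu$ be the partition function of class $-$. Put $A_\mu=\mathbb EZ_\mu$, and let $\mathcal A_\mu$ be the corresponding annealed probability measure.

The annealing factor is $e^{v|s|^4/(4V)}$. For $N\le\delta_kV$, put $\nu_N=vN/(2V)$. Then
$$v|s|^4/(4V)\ge\nu_N|s|^2-\nu_N^2V/v,$$
with equality when $|s|^2=N$. The first bound in (14) therefore gives $\mathcal A_\mu(s)\le2G^\circ_{\mu+\nu_N}(s)$ on $\{|s|^2=N\}$. Here $\mu+\nu_N\le\delta v$.

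Only the values $Q=y$ with $|y|\le\delta V$ occur. Chernoff's bound with $t=2vy/V$ gives
$$\mathcal A_\mu\otimes\mathcal A_{\mu'}(Q=y)\le4(V+1)^2e^{-vy^2/V}.$$
Consequently
$$\mathbb E\Big[Z_\mu Z_{\mu'}\,G^-_\mu\otimes G^-_{\mu'}\big(e^{vQ^2/(2V)}\big)\Big]=A_\mu A_{\mu'}\,\mathcal A_\mu\otimes\mathcal A_{\mu'}\big(e^{vQ^2/V}\big)\le V^4A_\mu A_{\mu'} .$$
In particular, (13) gives $\mathbb E[A_\mu/Z_\mu]\le V^4$.

Take a net of values of $\mu$ with mesh $1/V$. By Markov's inequality, outside an event of probability $CV^{-4}$, we have $Z_\mu\ge V^{-9}A_\mu$ on the net, and every numerator above is at most $V^{10}A_\mu A_{\mu'}$. Moving to the nearest net point changes Gibbs probabilities by a factor of at most $e$. This gives the bound $e^2V^{28}\le V^{29}$. ∎

On the event of Lemma 4, Jensen's inequality gives
$$G_0^-\otimes G_0^-(q^2)\le58\,\frac{\log V_k}{v_kV_k}\to0.\tag{15}$$
Together with part 1, this proves part 3 for $D\ge D_c$.

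For $T\ge3$ we use a Poincaré argument like that of [9, Proposition 5]. For $x\ne y$, let $c_{xy}$ be the supremum of $\mathbb E\langle\phi\,s_xs_y\rangle^2$ over functions $|\phi|\le1$ of the occupation variables. Put $c_{yy}=1$.

The average $\langle\phi\,s_xs_y\rangle$ is odd in the row $(J_{xz})_{z\ne x}$. Its derivative in $J_{xz}$ is
$$\beta\big(\langle\phi\,s_x^2s_zs_y\rangle-\langle\phi\,s_xs_y\rangle\langle s_xs_z\rangle\big).$$
The Gaussian Poincaré inequality gives
$$c_{xy}\le2\beta^2\sum_{z\ne x}\operatorname{Var}(J_{xz})(c_{zy}+c_{xy}).$$
Summing over $x$ yields $\sum_xc_{xy}\le(1-8\beta^2)^{-1}\le9$. Hence $\mathbb E\langle q^2\rangle\le9/V_k$, which completes part 3.

### 3.6 Coexistence and rounding

In this subsection $L$ is fixed and $k\to\infty$. The normalized sum of the diagonal cell couplings is a standard Gaussian $\xi$. It enters the Hamiltonian only through the shift
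$$D\mapsto D-\xi/\sqrt{2nV_k}.\tag{16}$$

The probability $\mathbb E\langle1_{\rho>\delta_k}\rangle$ is continuous and decreasing in $D$. By part 1, it equals $1/2$ at some $D_k\to D_c$. Class $0$ is negligible by Lemma 2(a).

By (16), $\log(Z^+/Z^-)$ increases in $\xi$ at a rate of at least $\beta(r-\delta)\sqrt{V_k/(2n)}$. So $|\log(Z^+/Z^-)|\ge V_k^{1/4}$ with probability tending to one. Each sample is therefore asymptotically in one phase, and each phase has limiting probability $1/2$. Let $P_{PM}$ and $P_{SG}$ be the overlap laws in the two kinds of sample.

At $D_k$, the hypothesis of Lemma 4 holds for large $k$. Otherwise Lemma 2(b) would give $d_k\ge c_1v_k/8$, and class $+$ would dominate. By (15), $P_{PM}$ converges to the point mass at $0$.

If $a<1/30$, part 4 gives $\liminf\mathbb E\langle q^2\rangle\ge r^2/2-r^2/4$. All of this comes from the dense half of the samples. This proves part 5.

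Finally, let $a>1/2$. By (16), $f_k$ is a Gaussian smoothing in $D$ of a $\beta$-Lipschitz function. Hence $\partial_D^2f_k\le\beta\sqrt{nV_k}$. Also $|\beta\varphi-f_k|\le CV_k^{-a}$. By convexity, any jump of $\partial_D\varphi$ is at most
$$C\big(y\sqrt{V_k}+V_k^{-a}/y\big)\qquad\text{for every }y>0.$$
With $y=V_k^{-1/4-a/2}$, this tends to zero. The theorem is proved. ∎

## 4. Conclusions

Take $a<1/30$ and a crystal field between $D_c(T_1)$ and $D_c(T_0)$. On cooling, the model is a paramagnet at high temperature and a spin glass at $T_0$. It then becomes an almost empty paramagnet through a first order transition with latent heat. The scenario observed in [1] is thus a theorem for this model with summable, decaying coupling variances.

The model is not equivalent to its mean field version. The density jump is present for $a<1/2$ and absent for $a>1/2$, as the Imry–Ma balance between $w_{k+1}V_k$ and $\sqrt{V_k}$ suggests. At the equal-weight point, the two peaks of $P(\rho)$ come from different samples, so the density is not self-averaging there.

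Several questions remain open. The proof uses large cells and widely separated scales, and it does not reach nearest-neighbor couplings. The restriction $a<1/30$ for SG order comes from the rate in Lemma 1 and is probably not sharp. We have not determined the order of the high-temperature transition, the shape of $P_{SG}$, or the behavior as $T\to0$ at fixed $L$.
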